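\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,times}
\def\CSP{{\rm CSP}}
\def\NCSP{{\rm \#CSP}}
\def\Gap{{\rm Gap}}
\def\A{{\bf A}}
\def\B{{\bf B}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\zN{{\mathbb N}}
\def\Ex{{\mathbb E}}
\def\val{{\rm val}}
\let\ve=\varepsilon
\newcommand{\clique}{\textsc{Clique}}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1.}}
\newcommand{\pclaim}[1]{\medskip\noindent{\bf Proof of Claim #1.}}
\newcommand{\eclaim}[1]{{\bf (End of proof of Claim #1.)}\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{hyp}{Hypothesis H}

\title{Approximate counting CSP seen from the other side\\ has no dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem $\NCSP(\cC,-)$ asks for the number of homomorphisms from a
structure in a class $\cC$ to an arbitrary structure. For recursively
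enumerable classes of bounded arity, the decision problem is tractable or
W[1]-hard (Grohe), and exact counting is tractable or \#W[1]-hard (Dalmau and
Jonsson). Bulatov and \v{Z}ivn\'y proved such a dichotomy for approximate
counting when $\cC$ is a fan class, and left the general case open.

We show that in general there is no dichotomy. Our assumption is the analogue
for W[1] of coNP $\not\subseteq$ NP/poly. Under it, there are decidable classes
of arity two for which $\NCSP(\cC,-)$ has no fixed parameter tractable
randomised approximation scheme (FPTRAS), and yet approximating it is not
W[1]-hard under parameterised many-one reductions. In fact, every countable
partial order occurs among the degrees of these problems. With no assumption,
we also give an explicit class that has an FPTRAS if and only if $k$-{\clique}
can be solved in randomised time $f(k)\,n^{O(\log k)}$.
\end{abstract}

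\section{Introduction}

An instance of the Constraint Satisfaction Problem (CSP) is a pair of
relational structures $\A,\B$, and its solutions are the homomorphisms from
$\A$ to $\B$. The study of restricted CSPs has been organised around
dichotomy theorems. If $\B$ is fixed, the decision problem is in P or
NP-complete~\cite{Bul17,Zhuk}, and the counting problem is in FP or
\#P-complete~\cite{Bul13,DR}.

One can instead require $\A$ to come from a class $\cC$ and leave $\B$
arbitrary. This gives the problems $\CSP(\cC,-)$ and $\NCSP(\cC,-)$, which are
naturally parameterised by the size of $\A$. Let $\cC$ be recursively
enumerable and of bounded arity. Then $\CSP(\cC,-)$ is solvable in polynomial
time if the cores of the structures in $\cC$ have bounded
treewidth~\cite{DKV}, and Grohe~\cite{Grohe} proved that it is W[1]-hard
otherwise. Dalmau and Jonsson~\cite{DJ} proved the corresponding theorem for
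exact counting, where the criterion is the treewidth of $\cC$ itself.

Approximate counting lies between these two problems. Bulatov and
\v{Z}ivn\'y~\cite{BZ} showed that it is W[1]-hard whenever the Gaifman graphs
of $\cC$ include all \emph{fan-grids}, which are grids with bundles of pendant
vertices. This gives a dichotomy for what they call fan classes, and they asked
about all classes of bounded arity. The results above suggest that every class
should be either tractable or W[1]-hard, and that the task is to find the
dividing line.

Intermediate problems are known in two related settings. Left-hand side
restrictions can give problems that are neither in P nor
NP-hard~\cite{BG}, although these still obey Grohe's parameterised dichotomy.
If \emph{both} sides are restricted, Roth and Wellnitz~\cite{RW} showed that
every problem in W[1] or \#W[1] can be encoded. Their construction uses the
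restriction on $\B$ to admit only well-formed instances, and so it does not
apply to $\NCSP(\cC,-)$.

\paragraph*{Our Contribution}
We show that the expected dichotomy fails. Our main result
(Theorem~\ref{thm:main}) gives decidable classes for which approximating
$\NCSP(\cC,-)$ is neither tractable nor W[1]-hard, and whose degrees realise
every countable partial order. Hardness here refers to parameterised many-one
reductions to the gap version of the problem. This is the standard notion, and
it covers the reductions of~\cite{Grohe} and~\cite{BZ}. We assume that the
absence of a $k$-clique has no short certificates (Hypothesis~H below), which
is stronger than FPT $\ne$ W[1]. We make no use of the Exponential Time
Hypothesis, which was recently refuted~\cite{OpenAI,MP26}.

Two further results deal with more general reductions.
Theorem~\ref{thm:explicit} is unconditional. For every sufficiently slow
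function $g$, it gives an explicit class that is tractable exactly when
$k$-{\clique} can be solved with exponent $O(g(k))$. Thus a classification of
all classes would have to determine how the exponent of $k$-{\clique} compares
with $\log k$, with $\log\log k$, and so on. Theorem~\ref{thm:turing} rules out
adaptive randomised reductions with polynomial bounds, under a conjecture
about Turing kernels.

The proofs use structures $\A(\kappa,s)$ with two parameters. They contain a
large biclique, together with bundles of small gadgets in the spirit of the
fans of~\cite{BZ}. The parameter $\kappa$ controls which cliques can be
encoded. The \emph{scale} $s$ controls how much of $\B$ matters. We prove
that, for every $\B$ with $n$ elements, the number of homomorphisms can be
estimated from random samples of about $n^{9/s}$ elements. This resembles
subsampling for dense CSPs~\cite{AIM}, but here nothing is assumed about $\B$:
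the density is forced by $\A$.

If the scale tends to infinity on $\cC$, a reduction from {\clique} would
therefore compress graphs. We show that this is impossible, following the
approach to kernelisation lower bounds in~\cite{FS,DvM} and especially
Drucker's use of statistical distance~\cite{Drucker}. Those results do not
suffice here, because our compression retains only an inverse polynomial
advantage over guessing. To handle this, we combine hypercontractivity (used
for random access codes in~\cite{BRW}) with the theorem of Minsky and Papert
on threshold degree.

\section{Preliminaries}

We write $\zN=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. We will often use the
following consequence of convexity. If $w_1,\dots,w_M\ge0$ and $\eta>0$, then
\begin{equation}\label{eq:mean}
\sum_i w_i^{1+\eta}\ \ge\ M^{-\eta}\Big(\sum_i w_i\Big)^{1+\eta}.
\end{equation}

\subsection{Relational Structures and Homomorphisms}

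A \emph{homomorphism} between two structures of the same signature is a map
between their universes that preserves every relation. We write $\hom(\A,\B)$
for the number of homomorphisms from $\A$ to $\B$, and $\|\A\|$ for the size of
$\A$. We call $\A$ the \emph{pattern} and $\B$ the \emph{host}.

Our patterns have one binary relation $E$, which is symmetric, and several
unary relations. Only the symmetric part of $E^\B$ affects $\hom(\A,\B)$. So we
regard a host as an undirected graph, possibly with loops, with some
distinguished sets of vertices. The neighbourhood of $u$ is denoted by $N(u)$.

\subsection{Tools}

For $f:\{0,1\}^m\to\mathbb R$ and $I\subseteq[m]$, let
$\hat f(I)=\Ex_\omega\, f(\omega)(-1)^{\sum_{i\in I}\omega_i}$, where $\omega$
is uniform. We use four known results.

\begin{description}
\item[T1] (Bonami; see~\cite[Chapter~9]{OD}.) For $1\le p\le2$ we have
$\sum_I(p-1)^{|I|}\hat f(I)^2\le(\Ex|f|^p)^{2/p}$.

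\item[T2] (Minsky and Papert~\cite{MP}.) Divide $m=4d^3$ Boolean variables
into $d$ groups of size $4d^2$. No real polynomial of degree less than $d$ is
positive at all points having a one in every group and negative at all other
points.

\item[T3] (Sahai and Vadhan~\cite{SV}, with~\cite{AH}.) There are
nondeterministic circuits of polynomial size that take two sampling circuits
as input, accept if the statistical distance between the sampled distributions
is at most $1/3$, and reject if it is at least $2/3$. Moreover, if two
distributions are at distance $\delta$, then their $\ell$-fold powers are at
distance between $1-2e^{-\ell\delta^2/2}$ and $\ell\delta$.

\item[T4] (Dell, Lapinskas and Meeks~\cite{DLM}.) Suppose that a randomised
algorithm detects a $k$-clique in graphs with at most $n$ vertices in time
$t$. Then the number of $k$-cliques can be approximated within a factor
$1\pm\ve$, with error probability $\delta$, in time
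$\ve^{-2}\log^2(1/\delta)(k\log n)^{O(k)}(n^{O(1)}+t)$.
\end{description}

\section{Counting CSP}

\subsection{Approximate Counting CSP}

An \emph{FPTRAS} for $\NCSP(\cC,-)$ is a randomised algorithm that takes
$\A\in\cC$, $\B$ and $\ve\in(0,1)$, and with probability at least $3/4$ outputs
$\hom(\A,\B)$ up to a factor $1\pm\ve$. It must run in time
$f(\|\A\|)(\|\B\|/\ve)^{O(1)}$ for a computable $f$. The associated decision
problem is the following promise problem.

\begin{description}
\item[Name:] $\Gap(\cC)$
\item[Input:] Structures $\A\in\cC$ and $\B$, an integer $\theta\ge0$, and
$\ve=1/t$ with $t\in\zN$ given in unary.
\item[Parameter:] $\|\A\|$.
\item[Output:] Yes if $\hom(\A,\B)>(1+\ve)\theta$, and No if
$\hom(\A,\B)\le\theta$.
\end{description}

By binary search, $\NCSP(\cC,-)$ has an FPTRAS if and only if $\Gap(\cC)$ has a
randomised fixed-parameter algorithm.

A \emph{reduction} is a deterministic many-one reduction that runs in time
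$f(k)\,n^{O(1)}$ and outputs an instance with parameter at most $f(k)$, for a
computable $f$~\cite{FG}. A problem is \emph{W[1]-hard} if $p$-{\clique}
reduces to it. Here $p$-{\clique} asks whether a graph has a $k$-clique, and
the parameter is $k$. We will use two standard facts. Adding universal vertices
increases $k$ at will. Taking $k$ copies of the vertex set makes the graph
$k$-partite with parts of equal size.

Our assumption is the following.

\begin{hyp}
For every $c$ there is a $k$ such that the $n$-vertex graphs without a
$k$-clique cannot be recognised by nondeterministic circuits of size $O(n^c)$.
\end{hyp}

It is related to FPT $\ne$ W[1] as coNP $\not\subseteq$ NP/poly is related to
P $\ne$ NP. Since randomness can be replaced by advice, it implies that
$p$-{\clique} has no randomised fixed-parameter algorithm.

\subsection{Main Result}

Let $\kappa\ge2$ and $s\ge1$ be integers, and put $k=\kappa^2$ and $T=ks$. The
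pattern $\A(\kappa,s)$ has the binary relation $E$ and unary relations
$R,P_0,\dots,P_\kappa$. We call $s$ its \emph{scale}. It is built as follows.
\begin{itemize}
\item There is a \emph{root}, which has a loop and is the only element of $R$.
\item There are $k$ \emph{left} and $k$ \emph{right} vertices, forming a
complete bipartite graph. Together they are the \emph{principal} vertices.
Each of them has a \emph{colour} in $[\kappa]$, and each colour occurs $\kappa$
times on each side.
\item Every left vertex has $T$ further private neighbours, called
\emph{tests}. All tests and principal vertices are adjacent to the root.
\item An \emph{$l$-tie} on a vertex $u$ is a new element of $P_l$ that is
adjacent only to $u$ and the root. Every test has $s$ $l$-ties for each
$l\in\{0,\dots,\kappa\}$. A principal vertex of colour $i$ has $s$ $i$-ties,
and $s+1$ $l$-ties for each $l\ne i$.
\end{itemize}
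A class of such patterns is \emph{thin} if it has only finitely many members
of each scale.

\begin{theorem}[\textbf{Main}]\label{thm:main}
Assume Hypothesis~H. There are pairwise disjoint, uniformly decidable classes
$\cC_1,\cC_2,\dots$ of structures of arity two with the following properties.
Write $\cC_X=\bigcup_{i\in X}\cC_i$. For all nonempty $X,Y\subseteq\zN$:
\begin{enumerate}
\item $\NCSP(\cC_X,-)$ has no FPTRAS.
\item $\Gap(\cC_X)$ is not W[1]-hard.
\item $\Gap(\cC_X)$ reduces to $\Gap(\cC_Y)$ if and only if $X\subseteq Y$.
\end{enumerate}
\end{theorem}

The periodic subsets of $\zN$ form a countable atomless Boolean algebra, so
every countable partial order embeds into the nonempty ones. Hence every
countable partial order occurs among the degrees of $\Gap(\cC)$ for decidable
$\cC$.

The classes in Theorem~\ref{thm:main} are obtained by diagonalisation. The
next two results concern explicit classes. For a computable nondecreasing
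function $g:\zN\to\zN$, let
\[
\cC^g=\{\A(\kappa,g(\kappa))\mid\kappa\ge2\}.
\]

\begin{theorem}\label{thm:explicit}
Suppose that $g(k^2)=O(g(k))$. Then $\NCSP(\cC^g,-)$ has an FPTRAS if and only
if $p$-{\clique} has a randomised algorithm with running time
$f(k)\,n^{O(g(k))}$ for some computable $f$. The ``only if'' direction holds
for every $g$. If $g$ is unbounded and Hypothesis~H holds, then $\Gap(\cC^g)$
is not W[1]-hard.
\end{theorem}

Take $g(k)=\lceil\log 2k\rceil$, for example. A proof of W[1]-hardness for
$\cC^g$, even by randomised parameterised Turing reductions, would show that
any $n^{O(\log k)}$ algorithm for $p$-{\clique} can be converted into a
randomised fixed-parameter one.

A \emph{polynomial Turing kernel} for {\clique} with parameter $k\log n$ is a
polynomial-time algorithm for {\clique} that may ask an oracle about instances
of size $(k\log n)^{O(1)}$. Hermelin et al.~\cite{HKSWW} showed that this
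problem is complete for their class WK[1], and conjectured that it has no such
kernel.

\begin{theorem}\label{thm:turing}
Let $g(k)=\lceil k^\gamma\rceil$ for a rational $\gamma\in(0,1)$. Suppose that
{\clique} can be solved in randomised polynomial time using an approximation
scheme for $\NCSP(\cC^g,-)$ as an oracle, with inverse polynomial error
tolerances and patterns of size $(k\log n)^{O(1)}$. Then {\clique} with
parameter $k\log n$ has a randomised polynomial Turing kernel.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}

The proof rests on two facts that pull in opposite directions. Infinitely many
patterns of one scale give a W[1]-hard problem
(Section~\ref{sec:construction}), whereas a thin class does not
(Sections~\ref{sec:sampling} and~\ref{sec:compress}). Both use a formula for
$\hom(\A,\B)$, which we derive first. Section~\ref{sec:pieces} combines the two
facts by a diagonal argument.

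\subsection{Weights of Homomorphisms}\label{sec:weights}

Fix $\A=\A(\kappa,s)$ and a host $\B$ with $n$ elements. Call $\rho\in R^\B$
\emph{admissible} if it has a loop and all the numbers
$c_l=|N(\rho)\cap P_l^\B|$ are positive. Every homomorphism sends the root to
an admissible element.

Fix an admissible $\rho$ and let $D=N(\rho)$. For $u\in D$ define
\[
a_l(u)=\frac{|N(u)\cap D\cap P_l^\B|}{c_l},\qquad
a(u)=\prod_{l}a_l(u),\qquad
\alpha_i(u)=\prod_{l\ne i}a_l(u).
\]
Next define two probability distributions $\pi',\pi$ on $D$ and a function $d$
by
\[
\pi'(u)=\frac{a(u)^s}{S'},\qquad d(u)=\pi'(N(u)\cap D),\qquad
\pi(u)=\frac{a(u)^s\,d(u)^T}{S},
\]
where $S'$ and $S$ are the normalising constants. The functions $a_l$ and $d$
take values in $[0,1]$ and equal $1$ at $\rho\in D$. Hence $S,S'\ge1$.

For a principal vertex $v$ of colour $i$, put $p_v=\pi\alpha_i$ if $v$ is left
and $p_v=\pi'\alpha_i$ if $v$ is right. We have $a\le\alpha_i\le1$, and both
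$\pi$ and $\pi'$ are at most $a^s$. Therefore
\begin{equation}\label{eq:soft}
\pi^{1+1/s}\le p_v\le\pi\quad(v\text{ left}),\qquad
\pi'^{\,1+1/s}\le p_v\le\pi'\quad(v\text{ right}).
\end{equation}
In particular, each $p_v$ has total mass at most $1$. Let
\[
Z_\rho=\sum_\varphi\prod_v p_v(\varphi(v)),
\]
where $\varphi$ ranges over the maps from the principal vertices to $D$ under
which every left vertex is adjacent to every right vertex.

\begin{lemma}\label{lem:formula}
Let $m_l$ be the number of $l$-ties in $\A$, and let
$H_\rho=S^kS'^{\,k+kT}\prod_lc_l^{m_l}$. Then
$\hom(\A,\B)=\sum_\rho H_\rho Z_\rho$, where the sum is over admissible $\rho$.
\end{lemma}

\begin{proof}
Map the root to $\rho$. An $l$-tie on a vertex mapped to $u$ has $c_la_l(u)$
possible images. Take out the factor $c_l$ for every tie. A test of a left
vertex mapped to $u$ then contributes $\sum_{w\in N(u)\cap D}a(w)^s=S'd(u)$.
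So a left vertex $v$ mapped to $u$ contributes $S'^{\,T}Sp_v(u)$ together with
its ties and tests, and a right vertex contributes $S'p_v(u)$.
\end{proof}

The numbers $H_\rho$ and $p_v(u)$ are rationals with
$\|\A\|^{O(1)}\log(2n)$ bits, and they can be computed in polynomial time. We
next show that the tests force $Z_\rho$ to be large in every host.

\begin{lemma}\label{lem:dense}
$Z_\rho\ge n^{-4k/s}$.
\end{lemma}

\begin{proof}
Let $\delta=\sum_u\pi(u)d(u)$ be the probability that independent samples from
$\pi$ and $\pi'$ are adjacent. Since $\pi\le d^T$,
inequality~\eqref{eq:mean} gives
$\delta\ge\sum_u\pi(u)^{1+1/T}\ge n^{-1/T}$.

Let $Z_0$ be defined as $Z_\rho$, but with $\pi$ and $\pi'$ in place of the
$p_v$. Let $x,x_1,\dots,x_k$ be drawn from $\pi$ and $z$ from $\pi'$, all
independently, and write $[xz]$ for the indicator of adjacency. Two
applications of Jensen's inequality give
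\[
Z_0=\Ex_{x_1,\dots,x_k}\Big(\Ex_z\prod_i[x_iz]\Big)^k
\ge\Big(\Ex_z\big(\Ex_x[xz]\big)^k\Big)^k\ge\delta^{k^2}\ge n^{-k/s}.
\]
By~\eqref{eq:soft}, each term of $Z_\rho$ is at least the corresponding term
of $Z_0$ raised to the power $1+1/s$. There are at most $n^{2k}$ terms,
so~\eqref{eq:mean} gives $Z_\rho\ge n^{-2k/s}Z_0^{1+1/s}\ge n^{-4k/s}$.
\end{proof}

Lemma~\ref{lem:dense} still allows a loss of $n^{4k/s}$, which is large when
$k$ is much larger than $s$. The key point is that this loss is spread evenly
over the principal vertices. For a set $U$ of principal vertices, define
$Z_\rho(U)$ as $Z_\rho$ with the vertices of $U$ deleted. Note that
$Z_\rho\le Z_\rho(U)\le1$.

\begin{lemma}\label{lem:spread}
Let $\lambda=n^{9/s}$. Then $Z_\rho(U)\le\lambda^{|U|}Z_\rho$ for every $U$.
\end{lemma}

\begin{proof}
Let $U_0$ be a set of vertices on one side, and let $U_1$ be a set of $j$
vertices on the other. We show that
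\begin{equation}\label{eq:step}
Z_\rho(U_0\cup U_1)\le\lambda^jZ_\rho(U_0).
\end{equation}
Applying this twice, the first time with $U_0=\emptyset$, proves the lemma.
The case $j=0$ is trivial, and the case $j=k$ follows from
Lemma~\ref{lem:dense}. So let $0<j<k$. The argument is the same for both
sides, so suppose that $U_1$ consists of left vertices.

Fix the images of the right vertices outside $U_0$, and let $D'$ be their
common neighbourhood in $D$. Put $\mu=\pi(D')$, and $\mu_v=p_v(D')$ for each
left vertex $v$. By~\eqref{eq:soft} and~\eqref{eq:mean},
\[
n^{-1/s}\mu^2\le\mu_v\le\mu .
\]
Let $F$ be the product of the $\mu_v$ over the left vertices outside $U_1$.
Then $F\le\mu^{k-j}$, and so
\[
\prod_{v\text{ left}}\mu_v\ \ge\ n^{-j/s}\mu^{2j}F\ \ge\ n^{-j/s}F^{r},
\qquad\text{where } r=\frac{k+j}{k-j}.
\]
Now sum over the images of the right vertices, with their weights $p_v$. The
total weight is at most $1$, so Jensen's inequality gives
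$Z_\rho(U_0)\ge n^{-j/s}Z_\rho(U_0\cup U_1)^r$. Since $1-1/r\le2j/k$, we
obtain from Lemma~\ref{lem:dense} that
\[
\frac{Z_\rho(U_0\cup U_1)}{Z_\rho(U_0)}
\le n^{j/s}Z_\rho(U_0)^{-2j/k}\le n^{j/s+8j/s}.
\]
This is~\eqref{eq:step}.
\end{proof}

\subsection{Construction}\label{sec:construction}

\begin{lemma}\label{lem:hard}
Let $G$ be a $\kappa$-partite graph with parts $V_1,\dots,V_\kappa$ of size
$N$. In time $f(\kappa,s)N^{O(s)}$, with $f$ computable, one can construct a
host $\B$ and an integer $\theta\ge1$ such that $\hom(\A(\kappa,s),\B)\ge2\theta$
if $G$ has a $\kappa$-clique, and $\hom(\A(\kappa,s),\B)\le\theta$ otherwise.
\end{lemma}

\begin{proof}
Let $q=2^{kT+2k+2}\kappa N^3$. The universe of $\B$ consists of the following
disjoint sets:
\begin{itemize}
\item a single element $\rho$, which forms the relation $R$;
\item the relations $P_0,\dots,P_\kappa$, each with $q$ elements;
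\item for each $i\in[\kappa]$ and $x\in V_i$, a \emph{block} of $q^{s+1}$
elements of \emph{type} $i$;
\item $\kappa Nq^{s+1}$ elements of type $0$.
\end{itemize}
The element $\rho$ is adjacent to everything, including itself. An element of
type $i\in\{0,\dots,\kappa\}$ is adjacent to one element of $P_i$ and to all of
$P_l$ for each $l\ne i$. Elements of type $0$ are adjacent to all elements of
the blocks. Elements of the blocks of $x$ and $y$ are adjacent if $x=y$ or
$xy\in E(G)$. There are no other edges.

The only admissible element is $\rho$. We have $a=0$ on the sets $P_l$, and
$a=1/q$ on all elements that have a type. Thus $S'=1+2\kappa Nq$. Every element
$u$ of a block has $d(u)\ge(1+\kappa Nq)/S'\ge1/2$.

By Lemma~\ref{lem:formula}, $\hom(\A,\B)=KY$, where
$K=S'^{\,kT}\prod_lq^{m_l}$ and $Y=S^kS'^{\,k}Z_\rho$. In the sum $Y$, a
principal vertex of colour $i$ mapped to $u$ has weight $a(u)^s\alpha_i(u)$,
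multiplied by $d(u)^T$ if it is a left vertex. Ignoring this last factor, the
total weight is $q$ on each block of type $i$ and $1$ on each other block. It
is $\kappa N$ on the elements of type $0$, and $1$ on $\rho$. So the elements
not of type $i$ have total weight at most $2\kappa N$.

Suppose that $x_1,\dots,x_\kappa$ is a clique, with $x_i\in V_i$. Mapping all
principal vertices of colour $i$ into the block of $x_i$ shows that
$Y\ge q^{2k}2^{-kT}$.

Now suppose that there is no clique, and consider a term of $Y$. Call a
principal vertex \emph{bad} if its image does not have its colour as type, and
\emph{good} otherwise. Call a colour \emph{complete} if it has a good vertex on
each side. Since $V_i$ is independent, all good vertices of a complete colour
$i$ are mapped into one block. If all colours were complete, these blocks would
give a clique. So the set $W$ of bad vertices has at least $\kappa$ elements.

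Fix $W$. The blocks of the good vertices can be chosen in at most $N$ ways for
a complete colour, and in at most $N^\kappa$ ways for an incomplete one. There
are at most $|W|/\kappa$ incomplete colours, so there are at most
$N^{\kappa+|W|}\le N^{2|W|}$ choices in all. The terms with this $W$ therefore
sum to at most
\[
N^{2|W|}q^{2k-|W|}(2\kappa N)^{|W|}
=q^{2k}\big(2\kappa N^3/q\big)^{|W|}\le q^{2k}2^{-kT-2k-1}.
\]
Summing over $W$ gives $Y\le q^{2k}2^{-kT-1}$. We take
$\theta=Kq^{2k}2^{-kT-1}$.
\end{proof}

In particular, if $\cC$ is an infinite decidable class of patterns of one
scale, then $\Gap(\cC)$ is W[1]-hard.

\subsection{Sampling the Host}\label{sec:sampling}

We assume for the moment that rational distributions can be sampled exactly.
With random bits this can be done up to an exponentially small error.

\begin{lemma}\label{lem:sample}
There is a randomised algorithm, with running time polynomial in
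$\|\A\|+\|\B\|$, that does the following. Given $\A=\A(\kappa,s)$ and a host
$\B$ with $n$ elements, it outputs a rational $H\ge0$ with
$\|\A\|^{O(1)}\log(2n)$ bits, and a $2k$-partite graph $\Gamma$ with parts of
size $Q\le4kn^{9/s}$. If $X$ is the number of $2k$-cliques of $\Gamma$ and
$W=HX$, then
\[
\Ex W=\hom(\A,\B),\qquad \Ex W^2\le3n\hom(\A,\B)^2 .
\]
\end{lemma}

\begin{proof}
Let $Q$ be an integer between $2k\lambda$ and $4k\lambda$. Choose $\rho\in B$
uniformly. If it is not admissible, output $H=0$ and an edgeless graph.
Otherwise put $H=nH_\rho Q^{-2k}$.

For each principal vertex $v$, draw $Q$ independent samples from $p_v$, where
the missing mass produces a blank. These samples form a part of $\Gamma$.
Blanks are isolated. Two other samples from different parts are adjacent if
their parts are on the same side, or if they are adjacent in $\B$.

Condition on $\rho$. Each choice of one sample from every part is a clique with
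probability $Z_\rho$, so $\Ex X=Q^{2k}Z_\rho$. At most $Q^{4k-|U|}$ ordered
pairs of choices agree exactly on the parts in $U$. Given the common samples,
the two choices are cliques independently, each with the same probability $h$.
We have $h\le Z_\rho(U)$ and $\Ex h=Z_\rho$. By Lemma~\ref{lem:spread},
$\Ex h^2\le\lambda^{|U|}Z_\rho^2$. Hence
\[
\Ex X^2\le Q^{4k}Z_\rho^2\,(1+\lambda/Q)^{2k}\le3(\Ex X)^2 .
\]
Averaging over $\rho$ and using Lemma~\ref{lem:formula} gives both claims.
\end{proof}

Consequently the mean of $O(n/\ve^2)$ independent copies of $W$ approximates
$\hom(\A,\B)$ within a factor $1\pm\ve$ with probability $9/10$.

\subsection{Cliques Cannot Be Compressed}\label{sec:compress}

In this subsection $k$ denotes an arbitrary fixed clique size. A
\emph{$c$-compression} of $k$-{\clique} consists of randomised circuits
$\Phi_n$ and arbitrary functions $\val_n$, with values in $[-1,1]$, such that:
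\begin{itemize}
\item $\Phi_n$ has size $O(n^c)$ and maps an $n$-vertex graph to a string of
$O(n^{1/4})$ bits;
\item $\Ex\,\val_n(\Phi_n(G))$ is $\Omega(n^{-c})$ if $G$ has a $k$-clique, and
is at most $0$ otherwise.
\end{itemize}
The hidden constants may depend on $k$.

\begin{lemma}\label{lem:incompress}
There is an absolute constant $C$ such that the following holds for all
integers $c\ge1$ and $\kappa\ge2$. If $(17c\kappa)$-{\clique} has a
$c$-compression, then the $N$-vertex graphs without a $\kappa$-clique are
recognised by nondeterministic circuits of size $O(N^{Cc})$.
\end{lemma}

\begin{proof}
By an \emph{instance} we mean a $\kappa$-partite graph with parts of size $N$.
It is described by $\sigma=O(N^2)$ bits, and it is \emph{positive} if it has a
$\kappa$-clique and \emph{negative} otherwise. It suffices to recognise the
negative instances for large $N$. Hidden constants may depend on $c$ and
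$\kappa$, except those in exponents.

Let $d=17c$ and $m=4d^3$, and divide $[m]$ into $d$ groups as in T2. Let
$u=(u_{ji})$ be an $m\times N$ array of instances, and let
$\omega\in\{0,1\}^{m\times N}$. We form a graph $G(u,\omega)$ in three steps.
First, delete all edges of every $u_{ji}$ with $\omega_{ji}=0$. Second, for
each group, take the disjoint union of the instances in its rows. Third, join
these $d$ unions completely to each other.

The graph $G(u,\omega)$ has $n=m\kappa N^2$ vertices. It has a $d\kappa$-clique
if and only if every group contains a positive $u_{ji}$ with $\omega_{ji}=1$.
On graphs of this size, the compression $\Phi$ outputs $b=O(N^{1/2})$ bits,
where $b\ge1$, and has advantage $\gamma=\Omega(N^{-2c})$, where $\gamma\le1$.
Put
\[
\alpha=2^{-m-2}\gamma,\qquad\beta=\alpha^2/30=\Omega(N^{-4c}).
\]

A \emph{marking} $\iota\in[N]^m$ selects one position in each row. For nonempty
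$J\subseteq[m]$, let $I_J=\{(j,\iota_j)\mid j\in J\}$. Consider the
distribution of $\Phi(G(u,\omega))$ when $\omega$ is uniform subject to having
an even number of ones in $I_J$, and the same with ``odd''. Let
$\Delta_J(u,\iota)$ be the statistical distance between the two. If
$f_y(\omega)=\Pr[\Phi(G(u,\omega))=y]$, then
\[
\Delta_J(u,\iota)=\sum_y|\hat f_y(I_J)| .
\]

\claim{1} For every $u$ and $J$, a uniform marking satisfies
$\Ex_\iota\Delta_J(u,\iota)\le2(b/N)^{|J|/2}$.

\pclaim{1}
Let $\mu_y=\Ex f_y$ and $p=1+1/b$. Since $0\le f_y\le1$, T1 gives
\[
\sum_{|I|=|J|}\hat f_y(I)^2\le b^{|J|}\mu_y^{2/p}.
\]
The set $I_J$ is uniform among $N^{|J|}$ sets of size $|J|$. By the
Cauchy--Schwarz inequality,
$\Ex_\iota|\hat f_y(I_J)|\le(b/N)^{|J|/2}\mu_y^{1/p}$. There are $2^b$ strings
$y$ and $\sum_y\mu_y=1$, so $\sum_y\mu_y^{1/p}\le2^{b/(b+1)}\le2$.
\eclaim{1}

\claim{2} If all marked entries of $u$ are positive and all others are
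negative, then $\Delta_J(u,\iota)\ge\alpha$ for some $J$ with $|J|\ge d$.

\pclaim{2}
For $w\in\{0,1\}^m$, let $F(w)$ be the expectation of $\val(\Phi(G(u,\omega)))$
given that the marked bits of $\omega$ form $w$. Then $F(w)\ge\gamma$ if $w$
has a one in every group, and $F(w)\le0$ otherwise. Moreover,
$\hat F(J)=\sum_y\val(y)\hat f_y(I_J)$, so $|\hat F(J)|\le\Delta_J$.

Suppose that the claim fails. Removing the terms of degree at least $d$ from
the Fourier expansion of $F$ then changes its values by at most
$2^m\alpha=\gamma/4$. Subtracting $\gamma/2$ from the result gives a polynomial
that contradicts T2.
\eclaim{2}

\claim{3} For every distribution $\cD$ on negative instances, there is a
nondeterministic circuit $\Pi$ of size $O(N^{O(c)})$ that rejects every
$m$-tuple of positive instances, and accepts a tuple drawn from $\cD^m$ with
probability at least $1/2$.

\pclaim{3}
Draw all entries of $u$ independently from $\cD$, and draw $\iota$ uniformly.
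For $|J|\ge d$, Claim~1 gives $\Ex\Delta_J=O(N^{-17c/4})=o(\beta)$. So with
probability at least $1/2$ we have $\Delta_J\le\beta$ for all such $J$. Fix
$\iota$ and the unmarked entries so that this remains true over the choice of
the marked entries.

The circuit $\Pi$ places its input in the marked positions. For each $J$ with
$|J|\ge d$, it builds circuits that sample the $\ell$-fold powers of the two
distributions defining $\Delta_J$, where $\ell=\lceil4/\alpha^2\rceil$. It
accepts if the circuit from T3 accepts all these pairs. If $\Delta_J\le\beta$,
the powers are at distance at most $\ell\beta\le1/3$. If $\Delta_J\ge\alpha$,
they are at distance at least $1-2e^{-2}\ge2/3$. Claim~2 completes the proof.
\eclaim{3}

We now pass from tuples to single instances. For $0\le j\le m$, let $q_j$ be
the largest acceptance probability of $\Pi$ when its first $j$ inputs are fixed
positive instances and the others are drawn from $\cD$. Since $q_0\ge1/2$ and
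$q_m=0$, there is a $j$ with $q_j-q_{j+1}\ge1/(2m)$. Fix $j$ instances that
attain $q_j$, and let $\psi(x)$ be the acceptance probability when the next
input is $x$. Then $\psi(x)\le q_{j+1}$ for every positive $x$. On the other
hand, $\psi(x)\ge q_{j+1}+1/(4m)$ with probability at least $1/(4m)$ when $x$
is drawn from $\cD$.

By Hoeffding's inequality and a union bound, there is a list of $O(\sigma)$
choices for the remaining inputs on which the fraction accepted is within
$1/(10m)$ of $\psi(x)$, for all $x$ simultaneously. A nondeterministic circuit
can verify that this fraction is at least $q_{j+1}+1/(8m)$. This circuit
rejects every positive instance and accepts a set of $\cD$-measure at least
$1/(4m)$.

Apply this repeatedly, with $\cD$ uniform on the negative instances not yet
accepted. After $O(\sigma)$ rounds none is left. The disjunction of the
resulting circuits has size $O(\sigma^2N^{O(c)})$.
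\end{proof}

\begin{lemma}\label{lem:thin}
Assume Hypothesis~H. If $\cC$ is thin, then $\Gap(\cC)$ is not W[1]-hard.
\end{lemma}

\begin{proof}
Suppose that $p$-{\clique} reduces to $\Gap(\cC)$ in time $f(k)n^a$, where
$a\ge1$. We construct a $c$-compression of $k$-{\clique} for every $k$, with
$c$ independent of $k$. By Lemma~\ref{lem:incompress}, this contradicts
Hypothesis~H.

Fix $k$ and run the reduction, obtaining $(\A,\B,\theta,\ve)$. The pattern
comes from a finite set, and $\|\B\|$ and $1/\ve$ are $O(n^a)$. In three cases
we compute the answer directly and output it, giving Yes the value $1$ and No
the value $0$:
\begin{itemize}
\item The scale of $\A$ is less than $72a$. The class $\cC$ has finitely many
such patterns, so exhaustive search takes polynomial time with an exponent
independent of $k$.
\item $\theta\ge|B|^{|A|}$. The answer is No.
\item $\theta=0$. The answer is Yes exactly when there is an admissible
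element, by Lemmas~\ref{lem:formula} and~\ref{lem:dense}.
\end{itemize}

In all other cases, run the algorithm of Lemma~\ref{lem:sample} and output
$\Gamma$, $H$, $\theta$, $\ve$ and $\Lambda=6|B|/\ve$. The graph $\Gamma$ has
$O(n^{9a/s})=O(n^{1/8})$ vertices and the numbers have $O(\log n)$ bits. So the
output has $O(n^{1/4})$ bits, and it determines $W$. Give it the value
\[
\frac{\min(W/\theta,\Lambda)-1-\ve/4}{\Lambda}\in[-1,1].
\]

On a No instance $\Ex W\le\theta$, so the expected value is at most
$-\ve/(4\Lambda)$. On a Yes instance, let $W'=(1+\ve)W/\Ex W$. Then
$W'\le W/\theta$ and $\Ex W'^{\,2}\le12|B|$. Since
$\min(w,\Lambda)\ge w-w^2/(4\Lambda)$ for all $w$, we get
\[
\Ex\min(W/\theta,\Lambda)\ge1+\ve-3|B|/\Lambda=1+\ve/2 .
\]
So the expected value is at least $\ve/(4\Lambda)=\Omega(n^{-3a})$. Both
margins absorb the exponentially small error of sampling with random bits.
\end{proof}

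\subsection{Putting the Pieces Together}\label{sec:pieces}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use a priority version of Ladner's delayed diagonalisation~\cite{Ladner}. A
\emph{requirement} is a tuple $(i,M,f,c)$, where $i,c\in\zN$, $f$ is a partial
computable function, and $M$ is a machine with one of two tasks:
\begin{itemize}
\item to be an FPTRAS for $\NCSP(\cC_i,-)$; or
\item to reduce $\Gap(\cC_i)$ to $\Gap(\cC_{\zN\setminus\{i\}})$.
\end{itemize}
On an input with pattern $\A$, the machine is allowed time $f(\|\A\|)$ times
the $c$-th power of the input size, with $1/\ve$ written in unary. A reduction
must also output a pattern of size at most $f(\|\A\|)$.

A \emph{failure} of the requirement is a legal input with $\A\in\cC_i$ and
$f(\|\A\|)$ defined, on which $M$ does not perform its task within these
bounds. A failure can be verified by exhaustive computation, once we know to
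which classes the patterns involved belong. Number the requirements
$1,2,\dots$ effectively.

The classes are built in stages $\kappa=2,3,\dots$. At stage $\kappa$ we add at
most one pattern to one class, and this pattern has $\kappa$ colours. So the
classes are disjoint and uniformly decidable, and at stage $\kappa$ the
membership of all patterns with fewer colours is settled.

At stage $\kappa$, run $\kappa$ steps of an exhaustive search for failures,
admitting only those that involve settled patterns. Every failure is found at
some stage. A requirement $w\le\kappa$ is \emph{active} if no failure of it has
been found, and its function $f$ converges within $\kappa$ steps on the size of
every pattern that $w$ has added so far. The least active requirement
$w=(i,M,f,c)$, if there is one, \emph{acts}: it adds $\A(\kappa,w+\kappa_0)$ to
$\cC_i$. Here $\kappa_0$ is the last stage at which a requirement smaller than
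$w$ acted, or $0$ if there is no such stage.

\claim{1} Every requirement acts finitely often.

\pclaim{1}
Suppose that $w=(i,M,f,c)$ is the least one that acts infinitely often. From
some stage on, its patterns all have the same scale. These patterns form an
infinite decidable class $\cC'\subseteq\cC_i$, and $\Gap(\cC')$ is W[1]-hard by
Lemma~\ref{lem:hard}. The function $f$ converges on the sizes of all these
patterns, and $w$ has no failure. So $M$ performs its task on $\cC'$.

If $M$ is an FPTRAS, then $p$-{\clique} has a randomised fixed-parameter
algorithm, contrary to Hypothesis~H. Otherwise
$\Gap(\cC_{\zN\setminus\{i\}})$ is W[1]-hard. But this class is thin. Indeed,
the requirements smaller than $w$ add finitely many patterns, and the scales
used by the larger ones tend to infinity because $w$ acts infinitely often.
This contradicts Lemma~\ref{lem:thin}.
\eclaim{1}

By Claim~1, every requirement is inactive from some stage on. Hence it has a
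failure, or its function $f$ is not total. So no $\NCSP(\cC_i,-)$ has an
FPTRAS, which proves~(1). Likewise, $\Gap(\cC_i)$ does not reduce to
$\Gap(\cC_{\zN\setminus\{i\}})$. This proves~(3), since for $X\subseteq Y$ the
identity is a reduction. Finally, requirement $w$ adds finitely many patterns,
all of scale at least $w$. So $\cC_\zN$ is thin, and (2) follows from
Lemma~\ref{lem:thin}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:explicit} and~\ref{thm:turing}}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
By Lemma~\ref{lem:hard} with $s=g(\kappa)$, an FPTRAS decides
$\kappa$-{\clique} on $N$ vertices in randomised time
$f(\kappa)N^{O(g(\kappa))}$.

Conversely, suppose that such an algorithm exists. Given
$\A(\kappa,g(\kappa))$ and a host with $n$ elements, draw $O(n/\ve^2)$ samples
by Lemma~\ref{lem:sample}. Each asks for the number of $2\kappa^2$-cliques in a
graph with at most $8\kappa^4n^{9/g(\kappa)}$ vertices. Such a clique can be
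detected in time
\[
f'(\kappa)\,n^{O(g(2\kappa^2)/g(\kappa))}=f'(\kappa)\,n^{O(1)}
\]
for a computable $f'$, because $g(2\kappa^2)\le g(\kappa^4)=O(g(\kappa))$.
Approximate all these numbers by T4, and average the resulting estimates of
$W$. The factor $(\log n)^{O(\kappa^2)}$ in T4 is at most $n$ times a
computable function of $\kappa$, so this is an FPTRAS.

If $g$ is unbounded, then $\cC^g$ is thin and Lemma~\ref{lem:thin} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:turing}]
Let the given algorithm run in time $n^a$, where $a\ge1$. We first turn each of
its queries into instances of {\clique}. Consider a query with pattern
$\A(\kappa,s)$, where $s=g(\kappa)$. If $s<36a$, then $\kappa$ is bounded, and
we answer by exhaustive search in polynomial time.

Otherwise, by Lemma~\ref{lem:sample}, it suffices to approximate the number of
$k'$-cliques in polynomially many $k'$-partite graphs. Here $k'=2\kappa^2$, and
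the parts have size $Q\le2k'n^{9a/s}$. Encode a clique by
$\ell=k'\lceil\log Q\rceil$ bits. We use the standard hashing
method~\cite{Stock}: choose random affine equations over $\mathbb F_2$ that
leave $O(\ve^{-2})$ cliques, and list these cliques by fixing bits one at a
time. This approximates their total number using polynomially many questions
of the form ``is there a clique satisfying these at most $2\ell$ affine
equations?''

Each question is a binary CSP. It has one variable for each part. For each
equation and each part, it has a further variable that holds the partial sums
of the equation before and after that part. So the question is an instance of
{\clique} with parameter $k''=O(k'\ell)$ and $O(k''Q)$ vertices. There are two
cases.
\begin{itemize}
\item If $s\ge\log n$, then $Q=O(k')$. The instance has size
$\kappa^{O(1)}\le(k\log n)^{O(1)}$, and we send it to the oracle of the kernel.
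\item If $36a\le s<\log n$, then $\kappa\le(\log n)^{1/\gamma}$. The instance
has parameter $(\log n)^{O(1)}$ and $n^{1/4}(\log n)^{O(1)}$ vertices, which is
at most $\sqrt n$ for large $n$. We solve it recursively.
\end{itemize}
Graphs of bounded size are solved directly. Each recursive call is repeated
$O(\log n)$ times to make its error negligible. The running time satisfies
$t(n)\le n^{O(1)}t(\sqrt n)$, so it is polynomial. Every recursive call has a
parameter that is polylogarithmic in the original $n$. Hence all oracle queries
have size polynomial in the original $k\log n$.
\end{proof}

\section{Conclusions}

Under Hypothesis~H, the dichotomy of~\cite{BZ} does not extend to all classes
of bounded arity, whatever criterion is put in place of treewidth. The patterns
$\A(\kappa,s)$ all have cores of treewidth one and contain $K_{k,k}$, yet they
cover the whole range of behaviour. With a fixed scale they are W[1]-hard, and
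with a slowly growing scale they can be intermediate. With $s\ge k$ we have
$Z_\rho\ge n^{-4}$, so direct sampling approximates $\hom(\A,\B)$ in
polynomial time.

The growing signature is only a convenience. Membership in $P_l$ can be
replaced by a pendant path of length $l+1$, labelled cyclically with three
unary relations and ending in a fourth. In Section~\ref{sec:weights} one then
counts each element with the number of images of this path that start there.
In Lemma~\ref{lem:hard} one attaches such a path, not adjacent to $\rho$, to
each element of $P_l$. The rest is unchanged, so all three theorems hold over a
fixed signature.

We have not shown that Theorem~\ref{thm:main} holds for arbitrary
parameterised Turing reductions, or under the weaker assumption
FPT $\ne$ W[1]. For Turing reductions, Theorem~\ref{thm:turing} is a partial
result. By Lemma~\ref{lem:sample}, to exclude W[1]-hardness in general it would
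suffice to show that $p$-{\clique} has no randomised fixed-parameter algorithm
even with a {\clique} oracle for graphs on $f(k)\,n^{1/4}$ vertices.

\end{document}
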